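\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{\large\bf Completeness of the Hidden Symmetry in 1D Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

A one-channel wire with time-reversal symmetry is characterized by its transfer matrix \cite{1}
$$
T=\begin{pmatrix}\sqrt{1+\rho}\,e^{i\varphi}&\sqrt\rho\,e^{i\theta}\\
\sqrt\rho\,e^{-i\theta}&\sqrt{1+\rho}\,e^{-i\varphi}\end{pmatrix},
\eqno(1)
$$
where $\rho$ is the Landauer resistance. If the phases are treated as uniform, the distribution of $\rho$ changes with the length $L$ according to \cite{2}
$$
\frac{\partial P}{\partial L}=D\,\frac{\partial}{\partial\rho}
\left[\rho(1+\rho)\frac{\partial P}{\partial\rho}\right].
\eqno(2)
$$
Without this assumption $\ln\rho$ is still asymptotically normal, with mean $vL$ and variance $2DL$. The growth rates of all its cumulants are collected in the generalized Lyapunov exponent
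$$
\Lambda(s)=\lim_{L\to\infty}\frac1L\ln\left\langle(1+\rho)^s\right\rangle
=vs+Ds^2+\ldots,\qquad s>-1/2 .
\eqno(3)
$$
Equation (2) corresponds to $\Lambda=Ds(s+1)$.

Contacts replace $T$ by $T_lTT_r$. They can strongly deform the distribution of phases, and yet leave $v$ and $D$ intact \cite{3}. Suslov \cite{4} called this property a hidden symmetry and studied it for a white-noise potential, varying one parameter, the Fermi momentum of the leads. His later paper \cite{5} considers general edge matrices for the same model and distinguishes the external and internal phase distributions. Both papers look for transformations which preserve the limiting statistics. They do not ask whether all such transformations have been found.

The natural setting for this question is the general continuum limit of products of $2\times2$ matrices, which has nine parameters. Comtet, Luck, Texier and Tourigny \cite{6} calculated its Lyapunov exponent. The spectral problem for $\Lambda(s)$ was developed in \cite{7,8}, and solved in \cite{7} for triangular matrices. Higher cumulants have been studied for the white-noise potential \cite{9,10}, and also for certain random flows, where elliptic functions appear \cite{11,12}. These works go from the wire to $\Lambda(s)$. To our knowledge, the inverse problem has not been treated.

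We solve it below for all nondegenerate wires of this family and for the model of \cite{4,5}. The function $\Lambda(s)$ determines the wire up to the group $O(2,1)$, generated by contacts and two reflections, unless $\Lambda=Ds(s+1)$. In the latter case the symmetry is larger, and we find it explicitly. The precise statement is given at the end of Sec.\,3.

The proof uses continuation of $\Lambda(s)$ to complex $s$. If infinitely many branches arise, they contain high levels of a Hill operator, from which the wire can be restored (Sec.\,5). Otherwise $\Lambda(s)$ is algebraic, and all such cases can be listed (Sec.\,6). The white-noise potential is treated in Sec.\,7.

\sect{2. Initial relations}

In the basis of standing waves, $T^{-1}$ becomes a real matrix $M$ with $\det M=1$ and ${\rm tr}\,M^TM=2+4\rho$. For weak independent scatterers it obeys the Stratonovich equation
$$
\frac{dM}{dL}=\sum_{i=0}^2\,[\,b_i+\xi_i(L)\,]\,J_iM,\qquad
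\langle\xi_i(L)\xi_l(L')\rangle=2Q_{il}\,\delta(L-L'),
\eqno(4)
$$
with $M(0)=1$, centered Gaussian noises $\xi_i$, and
$$
J_0=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
J_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\eqno(5)
$$
By a wire we mean a real vector $b$ together with a symmetric matrix $Q\ge0$.

Let $M$ act on $y=|y|(\cos\frac\psi2,\sin\frac\psi2)$. For large $\rho$ the angle $\psi$ of $My$ agrees with $\theta-\varphi$, up to its sign and origin. On functions $|y|^{2s}f(\psi)$ with $2\pi$-periodic $f$, the generator of the process (4) is
$$
H=\sum Q_{il}\hat J_i\hat J_l+\sum b_i\hat J_i,\qquad
\hat J_i=g_i\partial_\psi-sg_i',\qquad g=(1,-\sin\psi,\cos\psi),
\eqno(6)
$$
and $\hat J_1^2+\hat J_2^2-\hat J_0^2=s(s+1)$. We put $a(\psi)=\sum Q_{il}g_ig_l$ and $w(\psi)=\sum b_ig_i$.

A wire is called {\it nondegenerate} if the phase diffusion coefficient $a(\psi)$ has no zeros. This holds, in particular, for every positive definite $Q$. A wire is called {\it potential} if, in some basis, Eq.\,4 is the equation
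$$
\Psi''=[\xi(L)-{\cal E}]\,\Psi,\qquad
\langle\xi(L)\xi(L')\rangle=W^2\delta(L-L'),\qquad W>0,
\eqno(7)
$$
for $y=(\Psi,\Psi')$. This is the band-edge limit considered in \cite{4,5}. Wires of these two types will be called {\it admissible}.

For an admissible wire the diffusion of $\psi$ is hypoelliptic and reaches every arc from every point. We use the standard result for this situation \cite{13}. For real $s$, the exponential growth rate of $\langle|My|^{2s}\rangle=(e^{LH}1)(\psi)$, $|y|=1$, is independent of $y$ and analytic in $s$. It is a simple eigenvalue of $H$ with a strictly positive eigenfunction, and all other eigenvalues have smaller real parts.

Averaging over the direction of $y$ gives the Legendre function,
$$
\frac1{2\pi}\int_0^{2\pi}|My|^{2s}d\psi={\cal P}_s(1+2\rho).
\eqno(8)
$$
For $s>-1/2$ it lies between two positive multiples of $(1+\rho)^s$, so the growth rate equals $\Lambda(s)$. Two consequences will be needed. The cumulant rates determine $\Lambda(s)$ for all $s>-1/2$. Further, $\Lambda(s)$ is the leading eigenvalue of $H$ on any finite-dimensional invariant space containing $f=1$.

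\sect{3. Transformation properties}

Multiplication of $M$ by fixed edge matrices changes ${\rm tr}\,M^TM$ by a factor bounded above and below. Hence it preserves $\Lambda(s)$. This direct statement is elementary and known (cf.\ \cite{3,4}).

Conjugation $M\to AMA^{-1}$ preserves the form of Eq.\,4 and gives
$$
b\to Gb,\qquad Q\to GQG^T,
\eqno(9)
$$
where $G$ preserves $b_0^2-b_1^2-b_2^2$. Matrices with $\det A=1$ describe contacts, while $A={\rm diag}(1,-1)$ describes complex conjugation of $T$. Together they give all $G\in SO(2,1)$. The matrix $M^{-1}$ describes the wire traversed backwards. It has the same $\rho$, and is distributed as the solution of (4) with $b\to-b$. This mirror reflection adds $G=-1$. Wires related by (9) with $G\in O(2,1)$ will be called {\it equivalent}. They have the same $\Lambda(s)$.

Some care is needed to see this invariance in terms of the phase distribution. Let $v(\psi)=\partial_s(H1)|_{s=0}$ be the local drift of $\ln|y|^2$, whose stationary mean is $v$, and let $\chi$ be a periodic solution of $H|_{s=0}\chi=v-v(\psi)$. The sum $\ln|y|^2+\chi(\psi)$ has constant drift, and this property fixes it up to a constant in any basis. Its quadratic variation gives the usual formula \cite{14}
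$$
D=\Big\langle\sum Q_{il}\,(g_i\chi'-g_i')(g_l\chi'-g_l')\Big\rangle .
\eqno(10)
$$
The expression for $D$ in \cite{4} corresponds to omitting $\chi$. For leads with momentum $k$, when $y=(\Psi,\Psi'/k)$, it equals $2W^2\langle z^2/(k^2+z^2)^2\rangle$ with $z=\Psi'/\Psi$. The stationary law of $z$ does not involve $k$, so this expression strictly decreases with $k$. The term $\chi$ is therefore necessary for invariance.\footnote{The opposite conclusion, Eq.\,55 of \cite{4}, was obtained using moments of $\tan(\psi/2)$. They diverge, since the density of this variable has inverse-square tails. No result of \cite{4} is used below.}

We now bring a nondegenerate wire to a canonical form. The quadratic form $Q$ is positive on the cone $x_0^2=x_1^2+x_2^2$, $x\neq0$, and so attains a minimum on the hyperboloid $x_0^2-x_1^2-x_2^2=1$. Moving the minimum to $(1,0,0)$ gives $Q_{01}=Q_{02}=0$, and a rotation removes $Q_{12}$. Thus $Q={\rm diag}(d_0,d_1,d_2)$ with $d_1\ge d_2$. The signs of the $b_i$ can still be changed independently, and for $d_1=d_2$ one can make $b_2=0$. We denote
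$$
\alpha=d_0+d_1,\qquad\beta=d_0+d_2>0,\qquad\delta=\alpha-\beta,\qquad
\omega=\sqrt{\alpha\delta},\qquad\kappa=\alpha+\delta .
\eqno(11)
$$
For $j=0,1,2,\ldots$ let ${\cal A}_j$ be the family of nondegenerate wires whose canonical form satisfies
$$
b_1^2=(2j+1)^2\alpha\delta,\qquad \alpha b_2^2=\delta\,b_0^2,
\eqno(12)
$$
with $\delta>0$ if $j\ge1$. The rest of the paper proves the following result.

\medskip\noindent{\bf Theorem.} {\it
(i) Two admissible wires have the same cumulant rates if and only if they are equivalent, or both belong to ${\cal A}_0$ and have the same $d_1$.

(ii) For a nondegenerate wire, $\Lambda(s)$ is algebraic if and only if the wire belongs to some ${\cal A}_j$. It is then the leading eigenvalue of an explicit tridiagonal matrix of size $2j+1$.

(iii) For an admissible wire, $\Lambda(s)$ is a polynomial of degree at most two if and only if the wire belongs to ${\cal A}_0$. In this case, with suitable contacts, Eq.\,2 holds exactly for all $L$, with $D=d_1$.}

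\sect{4. Reduction to the Hill equation}

In Secs.\,4--6 all wires are nondegenerate. In the canonical form $a=\alpha\sin^2\psi+\beta\cos^2\psi$, and
$$
Hf=af''+\left[(\tfrac12-s)a'+w\right]f'
+\left[s^2(d_0+d_1+d_2-a)+s(a-d_0)-sw'\right]f .
\eqno(13)
$$
The first two terms have this form in any basis. The substitution
$$
x=\int_0^\psi\frac{d\psi}{\sqrt a},\qquad
\phi=a^{-s/2}\exp\left(\int_0^\psi\frac{w\,d\psi}{2a}\right)f
\eqno(14)
$$
turns the periodic problem $Hf=\lambda f$ into
$$
\phi_{xx}+V\phi=\lambda\phi,\qquad\phi(x+\ell)=e^\eta\phi(x),\qquad
\eta=\frac{\pi b_0}{\sqrt{\alpha\beta}},
\eqno(15)
$$
where $\ell=x(2\pi)$. Using $a'^2=4(\alpha-a)(a-\beta)$, one finds
$$
V=s(s+1)U-(2s+1)p_x-p^2,\qquad
U=u-d_0,\quad u=\frac{\alpha\beta}{a},\quad p=\frac{w}{2\sqrt a},
\eqno(16)
$$
$$
u_x^2=4u(u-\beta)(\alpha-u).
\eqno(17)
$$
Equivalently, $\tilde\phi=e^{-\eta x/\ell}\phi$ is a periodic eigenfunction of $(\partial_x+\eta/\ell)^2+V$.

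We need the eigenvalues for large real $\sigma=s+1/2$. The harmonic approximation is standard \cite{15}, but our operator is not self-adjoint, so we give the argument. Let $\delta>0$. The function $U$ has two maxima $x_\pm$, corresponding to $\psi=0$ and $\psi=\pi$. Near them $U=d_1-\omega^2(x-x_\pm)^2+\ldots$, while $-2p_x(x_\pm)=\pm b_1$. For a normalized $\tilde\phi$, the real part of the quadratic form gives
$$
\int|\tilde\phi_x|^2dx+\sigma^2\int(d_1-U)|\tilde\phi|^2dx
=d_1\sigma^2-{\rm Re}\,\lambda+O(|\sigma|).
\eqno(18)
$$
Suppose that $\lambda=d_1\sigma^2+\varepsilon|\sigma|+o(|\sigma|)$ along a sequence $\sigma\to+\infty$ or $\sigma\to-\infty$. In the variables $t=|\sigma|^{1/2}(x-x_\pm)$, Eq.\,18 bounds both the kinetic energy and the mean of $t^2$. A subsequence of the rescaled functions therefore converges in $L^2$ to a pair of functions, one for each maximum, with total norm one. They are annihilated by $\partial_t^2-\omega^2t^2\pm b_1\,{\rm sgn}\,\sigma-\varepsilon$. At least one is nonzero, so
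$$
\varepsilon=\pm b_1-(2n+1)\omega\qquad\mbox{for some integer } n\ge0 .
\eqno(19)
$$

For the leading eigenvalue, Eq.\,18 gives $\Lambda\le d_1\sigma^2+O(\sigma)$. Its eigenfunction is positive, which implies $\Lambda\int\zeta^2dx\ge\int(V\zeta^2-\zeta_x^2)dx$ for every smooth $\zeta$ of compact support. A truncated Gaussian shows that only the largest value in (19) is possible. Hence
$$
\Lambda=d_1\sigma^2+(|b_1|-\omega)\,\sigma+o(\sigma),\qquad\sigma\to+\infty .
\eqno(20)
$$
If $b_1>0$, this level belongs only to the oscillator at $x_+$, and the rescaled eigenfunction tends to its ground state.

For $\delta=0$ take $b_2=0$, $b_1\ge0$. If $b_1=0$, then $H1=d_1s(s+1)$ and the wire belongs to ${\cal A}_0$. If $b_1>0$, then $V=d_1s(s+1)+\sigma b_1\cos(\sqrt\alpha\,x)+O(1)$. The same argument with $t=\sigma^{1/4}x$ gives
$$
\Lambda=d_1s(s+1)+b_1\sigma-\sqrt{\alpha b_1\sigma/2}+o(\sqrt\sigma).
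\eqno(21)
$$

\sect{5. Analytic continuation and restoration of the wire}

The eigenvalues of (15) are the zeros of an entire function $F(\lambda,s)$, the trace of the monodromy matrix minus $2\cosh\eta$. Let $\Gamma$ be the irreducible component of the curve $F=0$ which contains the graph of $\Lambda$. Irreducible analytic curves with a common open piece coincide \cite{16}, so wires with the same $\Lambda$ have the same $\Gamma$.\footnote{The idea that excited levels are branches of the ground level goes back to Bender and Wu, see \cite{17}. We do not need all levels to be connected in this way.}

The operator $(\partial_x+\eta/\ell)^2$ on periodic functions is normal, with eigenvalues $-\nu_n^2$, where
$$
\nu_n=(2\pi n-i\eta)/\ell,\qquad n\in\mathbb Z .
\eqno(22)
$$
For $|s|\le R$, $R\ge1$, one has $|V|\le CR^2$. All eigenvalues then lie in the discs of radius $CR^2$ around the points $-\nu_n^2$. The real parts of successive points differ by a quantity of order $n$. Consequently the lines ${\rm Re}\,\lambda=-[2\pi(n+\frac12)/\ell]^2$ with $n\ge C'R^2$ contain no eigenvalues. They cut the part of $\Gamma$ over $|s|<R$ into bounded pieces. Each nonempty piece projects properly, and so is a finite ramified covering of the whole disc $|s|<R$.

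Suppose that $\Gamma$ has finitely many points over $s=0$. For large $R$ they all lie in the rightmost piece, and the other pieces are empty. Thus $\Gamma$ has a fixed finite number of sheets, on which $|\lambda|=O(R^4)$. The elementary symmetric functions of these sheets are entire and of polynomial growth. They are polynomials, and $\Lambda$ is algebraic.

In the rest of this section we consider two wires with the same {\it non-algebraic} $\Lambda$. Then $\Gamma$ has infinitely many points over $s=0$. Take $R=1$. The distances between distinct centers $-\nu_n^2$ tend to infinity, so the covering argument applies to each remote disc separately. Hence there is a sequence $|n|\to\infty$ such that, for every $|s|<1$, the $n$th disc of the first wire contains a point $\lambda_n(s)$ of $\Gamma$. These points are also eigenvalues of the second wire. Since $\lambda_n(s)-\lambda_n(0)$ is bounded, they lie in a single disc of that wire too.

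We apply the WKB expansion for a smooth complex periodic potential \cite{18}. For $\lambda=-\nu^2$ with $|\nu|\to\infty$ and ${\rm Im}\,\nu$ bounded, the trace of the monodromy matrix equals $2\cos\ell\Theta$ to all orders in $1/\nu$, where
$$
\Theta(\nu,s)=\nu+\sum_{r\ge1}I_r(s)\,\nu^{1-2r},\qquad
I_1=\tfrac12\overline V,\qquad I_2=-\tfrac18\overline{V^2}.
\eqno(23)
$$
The bar denotes the average over $x$. In general $I_r$ is $\binom{1/2}{r}\overline{V^r}$ plus averages of products of fewer than $r$ factors $V,V_x,V_{xx},\ldots$\ Thus $I_r(s)$ is a polynomial of degree at most $2r$, and its coefficient of $s^{2r}$ is $\binom{1/2}{r}\overline{U^r}$.

Write $\lambda_n(s)=-\nu(s)^2$ with $\nu(s)$ close to $\nu_n$. The condition $F=0$ gives $\Theta(\nu(s),s)=\nu_n$ to all orders. (For $\eta=0$ the root is double, which only halves the order of the arbitrarily small error.) Eliminating $\nu_n$, we obtain the asymptotic series
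$$
\nu(s)\simeq\nu(0)+\sum_{r\ge1}G_r(s)\,\nu(0)^{1-2r}.
\eqno(24)
$$
It is insensitive to the common sign of $\nu(s)$ and $\nu(0)$, and holds for both wires along the same sequence. So the polynomials $G_r$ are the same for both.

Assign weight $i$ to $I_i(s)$ and $I_i(0)$. Then $G_r$ is $I_r(0)-I_r(s)$ plus a universal polynomial of weight $r$ in the preceding coefficients. Its coefficient of $s^{2r}$ is therefore $-\binom{1/2}{r}\overline{U^r}$ plus a universal polynomial in the lower moments of $U$. By induction all moments of the bounded function $U$ coincide, and hence so does its distribution. The quantity $|\eta|/\ell=\lim|{\rm Im}\,\nu(0)|$ is also common to the two wires.

The distribution of $U$ is concentrated at one point exactly when $\delta=0$. In this case $b_1>0$, since $\Lambda$ is not algebraic, and Eq.\,21 determines $d_1$, $b_1$ and $\alpha$. The relation $|\eta|/\ell=|b_0|/(2\sqrt\alpha)$ gives $|b_0|$, so the wires are equivalent.

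For $\delta>0$, Eq.\,17 shows that $U$ has a density proportional to
$$
[(U+d_0)(U-d_2)(d_1-U)]^{-1/2},\qquad d_2<U<d_1 .
\eqno(25)
$$
It determines $d_0,d_1,d_2$, and then $\ell$ and $|b_0|$. Choosing $b_0\ge0$, we have the same numbers $\nu_n$ for both wires, and therefore the same $I_r(s)$.

It remains to find $b_1^2$ and $b_2^2$. The value $I_1(0)$ gives $\overline{p^2}$. The part of $\overline{V^2}$ which is even under $s\to-1-s$ is a polynomial in $s(s+1)$ with linear coefficient $2\,\overline{(2p_x^2-Up^2)}$. So $\overline{2p_x^2-up^2}$ is also known. In these two averages the products $b_ib_l$ with $i\ne l$ vanish by the symmetries $\psi\to-\psi$ and $\psi\to\pi-\psi$, and the terms with $b_0^2$ are already determined. Put $z_1=b_1^2/(4\alpha\delta)$ and $z_2=b_2^2/(4\beta\delta)$. The remaining terms are $z_1(\alpha-u)+z_2(u-\beta)$ in $p^2$, and $z_1u(u-\beta)+z_2u(\alpha-u)$ in $p_x^2$. Equation (17) and $\overline{u_{xx}}=0$ give $3\overline{u^2}=2(\alpha+\beta)\bar u-\alpha\beta$. As a result we know the two combinations
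$$
(\alpha-\bar u)\,z_1+(\bar u-\beta)\,z_2,\qquad
\alpha(\bar u-\beta)\,z_1+\beta(\alpha-\bar u)\,z_2 .
\eqno(26)
$$
Their determinant is $\delta(\alpha\beta-\bar u^2)$. The measure $du/\sqrt{u(u-\beta)(\alpha-u)}$ is invariant under $u\to\alpha\beta/u$, whence
$$
\bar u=\tfrac12\,\overline{(u+\alpha\beta/u)}>\sqrt{\alpha\beta}.
$$
The determinant is nonzero, $b_1^2$ and $b_2^2$ are determined, and the wires are equivalent.

\sect{6. Solvable families}

Now let $\Lambda$ be algebraic. For large $\sigma$ it is a convergent series in fractional powers of $\sigma$, whose first terms are given by (20) or (21). The series can be continued around infinity, and its sum remains an eigenvalue.

If $\delta=0$ and $b_1>0$, a full turn changes the sign of the root in (21). This gives an eigenvalue with real part greater than $\Lambda$, which is impossible. So for $\delta=0$ the wire belongs to ${\cal A}_0$.

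Let $\delta>0$ and $b_1\ge0$. A half turn in (20) gives eigenvalues at $\sigma\to-\infty$ with $\varepsilon=\omega-b_1$. This agrees with (19) only for the upper sign and $b_1=(n+1)\omega$. Thus
$$
b_1=(2j+1)\,\omega,\qquad j=0,\tfrac12,1,\ldots
\eqno(27)
$$

Write $H=d_1s(s+1)+\alpha\hat J_0^2-\delta\hat J_2^2+\sum b_i\hat J_i$ and make the transformation
$$
\hat J_0\to\frac{\sqrt\alpha\,\hat J_0-\sqrt\delta\,\hat J_2}{\sqrt\beta},\qquad
\hat J_2\to\frac{\sqrt\alpha\,\hat J_2-\sqrt\delta\,\hat J_0}{\sqrt\beta}.
\eqno(28)
$$
Then $H=d_1s(s+1)+K$, where
$$
K=\kappa\hat J_0^2-\omega(\hat J_0\hat J_2+\hat J_2\hat J_0)
+c\hat J_0+b_1\hat J_1+2\omega\tau\hat J_2,
$$
$$
c=\frac{\sqrt\alpha\,b_0-\sqrt\delta\,b_2}{\sqrt\beta},\qquad
2\tau=\frac{b_2}{\sqrt{\beta\delta}}-\frac{b_0}{\sqrt{\alpha\beta}} .
\eqno(29)
$$
Transformation (28) is a conjugation by a diagonal matrix. It changes the variable $\psi$, keeping $0$ and $\pi$ fixed, and multiplies $f$ by a positive periodic factor. It therefore affects neither the Floquet multipliers nor the normal form (15). Relation (14) remains valid with the new $w$ and with $a=\kappa-2\omega\cos\psi$.

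Under condition (27), the action of $K$ on $e_m=e^{(\tau+im)\psi}$ is
$$
\begin{aligned}
Ke_m={}&\left[\kappa(\tau+im)^2+c(\tau+im)\right]e_m\\
&+\omega(s-m+i\tau)(j-m)\,e_{m+1}+\omega(s+m-i\tau)(j+m)\,e_{m-1}.
\end{aligned}
\eqno(30)
$$
The functions with $m=-j,-j+1,\ldots,j$ span an invariant space for every $s$.\footnote{Such spaces are the mechanism of quasi-exact solvability \cite{19}. The familiar one exists only for integer $s$ and gives the closed equations for moments. The present one exists for all $s$, at special values of the parameters.} They need not be periodic, and we show that periodicity, up to a change of sign of $b_2$, follows from our assumption on $\Lambda$.

As $s\to+\infty$, the restriction of $K/s$ to this space tends to a matrix with simple eigenvalues $2\omega m$, $m=-j,\ldots,j$. The largest has eigenfunction $e^{\tau\psi}\cos^{2j}(\psi/2)$. We thus obtain an algebraic function $\lambda_0(s)$ and a real solution of $Hf_0=\lambda_0f_0$ which tends to this eigenfunction with all derivatives, uniformly on bounded intervals.

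Let $\phi_0$ correspond to $f_0$ by (14), and let $\phi$ be the positive eigenfunction for $\Lambda$. Take a smooth cutoff $\zeta$, supported in $|\psi|<\pi/2$ and equal to one near $\psi=0$. Integration by parts gives
$$
(\Lambda-\lambda_0)\int\zeta\phi_0\phi\,dx
=\int(\zeta_{xx}\phi_0+2\zeta_x\partial_x\phi_0)\,\phi\,dx .
\eqno(31)
$$
Normalize $\zeta\phi_0$ and $\tilde\phi$ in $L^2$. Because of the factor $(\kappa-2\omega\cos\psi)^{-s/2}$, the function $\phi_0$ and its derivative are exponentially small on the support of $\zeta_x$. After rescaling, $\zeta\phi_0$ tends to a Gaussian centered at $x_+$. Since $b_1>0$, the same is true of $\phi$ by Sec.\,4. The integral on the left is therefore bounded away from zero, and $\Lambda-\lambda_0$ decreases exponentially. A nonzero algebraic function cannot do so, hence $\Lambda=\lambda_0$.

By (14) and (15), the equation $Hf=\Lambda f$ has Floquet multipliers $1$ and $e^{-2\eta}$. Its solution $f_0$ has multiplier $(-1)^{2j}e^{2\pi\tau}$. Consequently $j$ is an integer, and either $\tau=0$ or $\pi\tau=-\eta$. By (29) these alternatives mean $\sqrt\alpha\,b_2=\pm\sqrt\delta\,b_0$. Together with (27) they give (12).

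Conversely, for a wire in ${\cal A}_j$ with $\delta>0$ choose the signs of the $b_i$ so that $b_1>0$ and $\tau=0$. The invariant space consists of periodic functions and contains $f=1$. By Sec.\,2,
$$
\Lambda(s)=d_1s(s+1)+\mu(s),
\eqno(32)
$$
where $\mu$ is the leading eigenvalue of the matrix (30) with $\tau=0$, $|m|\le j$. The case $\delta=0$ was noted in Sec.\,4. This proves part (ii). For example, $j=1$ gives
$$
\mu\left[(\mu+\kappa)^2+c^2\right]=4\omega^2s(s+1)(\mu+\kappa).
\eqno(33)
$$

For $j=0$ we have $H1=d_1s(s+1)$ for all complex $s$. Then Eq.\,8 gives, at every length,
$$
\langle{\cal P}_s(1+2\rho)\rangle=e^{d_1s(s+1)L}.
\eqno(34)
$$
The function ${\cal P}_s(1+2\rho)$ is an eigenfunction of $\partial_\rho\,\rho(1+\rho)\partial_\rho$ with eigenvalue $s(s+1)$. So the solution of Eq.\,2 with $D=d_1$, started from $\rho=0$, has the same averages. On the line ${\rm Re}\,s=-1/2$ they form the Mehler--Fock transform, which determines a probability distribution. Hence Eq.\,2 is exact. The two reflections of Sec.\,3 do not change $\rho$, so only a choice of contacts is needed to reach this situation.

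It remains to show that for $j\ge1$ the function (32) determines the wire. For $\tau=0$, formula (30) is symmetric in $s$ and $j$. Our matrix is therefore the restriction of the operator $K$ in which $s$ is replaced by $j$, and $b_1$ by $h=2\omega\sigma$. On the functions with $|m|\le j$ the operators $\hat J_1,\hat J_2,\hat J_0$ then realize $S_z,S_x,iS_y$ for spin $j$. Undoing (28), we find that the matrix is similar to
$$
hS_z-\frac\kappa2\left[j(j+1)-S_z^2\right]
+\frac\beta4\,(S_+^2+S_-^2)+b_+S_++b_-S_- .
\eqno(35)
$$
Here $b_\pm=(b_2\pm b_0)/2$, with $b_0=c\sqrt{\alpha/\beta}$ and $b_2=c\sqrt{\delta/\beta}$. Hence $b_+b_-=-c^2/4$ and $b_+^2+b_-^2=\kappa c^2/(2\beta)$.

The top diagonal element exceeds the next two by $\Delta_1=h+\kappa(j-\frac12)$ and $\Delta_2=2h+2\kappa(j-1)$. In the top state $\langle S_+S_-\rangle=2j$ and $\langle S_+^2S_-^2\rangle=4j(2j-1)$. Third-order perturbation theory for this finite matrix gives
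$$
\mu=jh-\frac{j\kappa}2-\frac{jc^2}{2\Delta_1}+\frac{j(2j-1)\beta^2}{4\Delta_2}
+\frac{j(2j-1)\kappa c^2}{2\Delta_1\Delta_2}+O(h^{-3}).
$$
With the notation $\gamma=2j-1-4c^2/\beta^2$ it becomes
$$
\mu=jh-\frac{j\kappa}2+\frac{(j\beta)^2}{8jh}\,\gamma
+\frac{(j\kappa)(j\beta)^2}{8(jh)^2}\,(2j-1)(j-\gamma)+O(h^{-3}).
\eqno(36)
$$

The expansion of $\Lambda$ in $\sigma$ now gives in turn $d_1$, $j\omega$ and $j\kappa$. Since $\beta^2=\kappa^2-4\omega^2$, it gives $j\beta>0$, and then $\gamma$ and $(2j-1)(j-\gamma)$. At fixed $\gamma$ the last product has derivative $4j-2\gamma-1$ with respect to $j$. This is positive in the whole allowed region $j\ge(\gamma+1)/2$, which expresses $c^2\ge0$. Therefore $j$ is determined, and with it $\kappa$, $\beta$, $c^2$ and the canonical form up to signs.

Finally, for $j\ge1$ one has $\mu=2j\omega s+j(\omega-\kappa/2)+o(1)$ with $\kappa>2\omega$. As $\mu(0)=0$, this function is not a polynomial. In particular, no such wire has the same $\Lambda$ as a wire in ${\cal A}_0$. Together with Sec.\,5, this proves parts (i) and (iii) for nondegenerate wires.

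\sect{7. White-noise potential}

For Eq.\,7 the law $\Lambda\propto s^{4/3}$ at large $s$ is known (see \cite{10}). We prove the weak form of it which is needed here. For integer $s$ and $q=2s$, the moments $m_n=\langle\Psi^{q-n}\Psi'^{\,n}\rangle$, $0\le n\le q$, obey the closed system
$$
\frac{dm_n}{dL}=(q-n)\,m_{n+1}-{\cal E}n\,m_{n-1}+\tfrac12W^2n(n-1)\,m_{n-2},
\eqno(37)
$$
whose leading eigenvalue is $\Lambda(s)$.

For ${\cal E}=0$, $W=1$ its matrix is nonnegative. After the substitution $m_n=q^{n/3}\tilde m_n$, the row sums are at most $\frac32q^{4/3}$. For $s\ge2$ the product of elements along the cycle $s\to s+1\to s+2\to s$ is at least $s^4/2$. Hence $(s^4/2)^{1/3}\le\Lambda(s)\le\frac32(2s)^{4/3}$. Since $\Lambda$ is nondecreasing, the constant $C_*=\limsup_{s\to\infty}s^{-4/3}\Lambda(s)$ is finite and positive. Rescaling of length shows that for ${\cal E}=0$ and arbitrary $W$ it is multiplied by $W^{2/3}$.

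A change of energy is a shift of the Gaussian noise. The Cameron--Martin formula and the H\"older inequality give, for any $t>1$,
$$
\Lambda_{\cal E}(s)\le\frac1t\,\Lambda_{{\cal E}'}(ts)
+\frac{({\cal E}-{\cal E}')^2}{2(t-1)W^2}.
\eqno(38)
$$
Let $s\to\infty$, then $t\to1$, and interchange the two energies. We find for every ${\cal E}$
$$
\limsup_{s\to\infty}s^{-4/3}\Lambda(s)=C_*W^{2/3}.
\eqno(39)
$$

Thus $\Lambda$ is not a polynomial. For a nondegenerate wire the same upper limit is infinite if $d_1>0$ and zero if $d_1=0$ (Sec.\,4), so wires of the two types never share $\Lambda$. Among potential wires, Eq.\,39 determines $W$. The case $s=1$ of (37) gives the known relation $\Lambda(1)\,[\Lambda(1)^2+4{\cal E}]=2W^2$, which then determines ${\cal E}$. This completes the proof of the theorem.

\sect{8. Conclusion}

We have found all transformations between admissible wires which preserve the cumulant rates of $\ln\rho$. Of the nine parameters of a general wire, three can be changed by the contacts. The other six are recorded in the resistance statistics of a long sample, and only two discrete reflections remain undetected.

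The single exception is the family ${\cal A}_0$. The numbers $-d_0,d_1,d_2$ are the eigenvalues of $Q\,{\rm diag}(-1,1,1)$, and contacts can change neither them nor $|b_0|$. Nevertheless, in ${\cal A}_0$ the three parameters $d_0$, $d_2$, $|b_0|$ can be varied at fixed $d_1$ with no effect on $\Lambda(s)$. For $d_1=d_2$ this is the familiar isotropic situation. For $d_1>d_2$ no choice of contacts makes the disorder isotropic, and its anisotropy is exactly compensated by the regular scattering (12). This is an additional hidden symmetry, and the theorem shows that it is the only one.

The relation $\Lambda(s)=vs+Ds^2$ is used in \cite{3,20} to extract $v$ and $D$ from the first two moments of $\rho$. For the white-noise potential it is known not to be exact \cite{9,10}. Part (iii) shows that among admissible wires it is exact only in ${\cal A}_0$, where necessarily $v=D$.

Our proof does not cover degenerate wires which are not of the potential type, such as the Dirac equation with disorder only in the mass. They form a subset of codimension two in the family (4). The same inverse problem for these wires, for strong scatterers and for several channels is not resolved here.

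\end{document}
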